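\documentclass[11pt]{amsart}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Exceptional loci of general curves on algebraic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the complement of a very general union of very ample curves on an arbitrary smooth projective surface is hyperbolic, provided the union is reducible or moves in a linear system of dimension at least $15$. For a linearly normal surface in $\PP^N$ with $N\geq 15$, the complement of a very general hyperplane section is hyperbolic if and only if the surface contains no line, contains no conic, and is not ruled in cubics.
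\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

All varieties are complex. Fix a smooth connected projective surface $S$ with canonical divisor $K$, and very ample divisors $L_1,\dots,L_n$ on it. Put $L=L_1+\dots+L_n$; the \emph{degree} of a curve $C\subset S$ is $(L\cdot C)$. We consider boundaries $B=B_1\cup\dots\cup B_n$ with $B_i\in|L_i|$, and their algebraic exceptional sets
\[
\cE(B):=\{C\not\subset B:\ C\text{ integral curve},\ \ 2g(C)-2+|\nu^{-1}(B)|\leq 0\},
\]
where $\nu$ is the normalization map of $C$. As $B$ is ample, $\cE(B)$ consists of the rational curves having at most two places on $B$.

Caporaso and Turchet \cite{CT} proved that $\cE(B)$ is finite in most cases with $n\geq 3$, and asked whether it is empty for certain general boundaries with three components. Finiteness has since been established for every pair of log general type, through the work of OpenAI \cite{OAI} on Vojta's conjecture; see \cite[Theorem 1.2]{GHX}. Moreover, Guo, Hou and Xie \cite{GHX} proved that the curves of $\cE(B)$ contain all entire curves of $S\smallsetminus B$. These results do not say when $\cE(B)$ is empty, that is, when $S\smallsetminus B$ is hyperbolic. For a general curve in $\PP^2$ this is the problem of Kobayashi and Zaidenberg, solved in \cite[Theorem 1.6]{GHX}. We study it on every surface.

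\begin{defi}
The pair $(S,L)$ is \emph{small} in the following cases:
\begin{enumerate}[(a)]
\item $S$ contains a curve of degree at most $2$;
\item $S$ is a $\PP^1$-bundle over a curve, with fibers of degree $3$;
\item $S=\PP^2$ and $L$ is the class of a cubic or of a quartic.
\end{enumerate}
\end{defi}

Our main result says that these evident obstructions are the only ones. ``Very general'' means outside a countable union of proper closed subsets of $P:=|L_1|\times\dots\times|L_n|$.

\begin{thm}\label{th:main}
Let $B\in P$ be very general.
\begin{enumerate}
\item If $(S,L)$ is small, then $\cE(B)$ is not empty.
\item If $(S,L)$ is not small and $n\geq 2$, then $\cE(B)$ is empty.
\item If $(S,L)$ is not small, $n=1$ and $h^0(L)\geq 16$, then $\cE(B)$ is empty.
\end{enumerate}
\end{thm}

The three parts are Lemma~\ref{lm-small}, Theorem~\ref{th-red} and Theorem~\ref{th-irr}. Part (2) gives a positive answer to Question 2 of \cite{CT}; see Corollary~\ref{cor-CT}. Part (3) is the hardest: $L$ may be primitive, and nothing is assumed on the equations of $S$. Since plane quartics have $h^0(L)=15$, the bound $16$ is the least one for which (a) and (b) are the only obstructions. The bound is used only when $S$ is rational and is neither $\PP^2$ nor a Hirzebruch surface. For such surfaces we leave the case $n=1$, $h^0(L)\leq 15$ open. We also prove nothing about varieties of dimension at least three, where the Green--Griffiths--Lang conjecture remains open.

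A variant of the proof applies to curves of every genus, and so to the larger set of \cite{CT},
\[
\Hyp(B,2):=\{C\not\subset B:\ C\text{ integral curve},\ |\nu^{-1}(B)|\leq 2\}.
\]

\begin{thm}\label{th:points}
Let $k\geq1$ and $\dim|L|\geq 2k+2$. Assume that the non-integral members of $|L|$ have codimension at least $k+2$. Then any $k$ distinct points of a very general $B\in|L|$ are linearly independent in the cokernel of $\Pic(S)\to\Pic(B)$. In particular every other curve meets $B$ in more than $k$ points, and $\Hyp(B,2)=\emptyset$ if $k\geq2$.
\end{thm}

For plane curves of degree $d$ one can take $k=d-3$. This recovers Xu's sharp bound of $d-2$ intersection points \cite{Xu}.

The emptiness of $\cE(B)$ for very general $B$ was known on $\PP^2$ by \cite{Xu,Chen,PR}; see \cite{Chen0} for Hirzebruch surfaces and \cite{CRY} for the plane quartic. The usual tools are specialization to a reducible boundary and the variational method of Clemens, Ein and Voisin. Both work best when $L$ is a sum of moving divisors. Section~\ref{sec-var} follows the variational method, in a form close to that of \cite{CR,CRY}. For part (3), where no such decomposition is given, we use a rigidity argument in the spirit of Mori's bend and break, applied to the boundary. It forces $B$ to acquire a rational component in codimension at most three. From that component we produce a ruling of $S$, along which the variational identity can be integrated.

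\subsection{Hyperbolicity}
We use two analytic results. Let $B$ have simple normal crossings. By \cite[Theorem 1.2]{GHX}, if $K+B$ is big then the image of every nonconstant holomorphic map $\C\to S\smallsetminus B$ lies in a curve of $\cE(B)$. By Green's theorem \cite{Green}, if $S\smallsetminus B$ and all the curves $B_i\smallsetminus\bigcup_{j\neq i}B_j$ are Brody hyperbolic, then $S\smallsetminus B$ is complete Kobayashi hyperbolic and hyperbolically embedded in $S$.

If $(S,L)$ is not small, then $K+L$ is ample by Lemma~\ref{lm-adj}. So each of these punctured curves has Euler characteristic $-((K+L)\cdot L_i)<0$. On the other hand, every curve of $\cE(B)$ carries an entire curve of $S\smallsetminus B$. Theorem~\ref{th:main} therefore gives the following.

\begin{thm}\label{th:hyperbolic}
Assume $n\geq2$ or $h^0(L)\geq16$, and let $B\in P$ be very general. The following are equivalent:
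\begin{enumerate}
\item $(S,L)$ is not small;
\item $S\smallsetminus B$ is Brody hyperbolic;
\item $S\smallsetminus B$ is complete Kobayashi hyperbolic and hyperbolically embedded in $S$.
\end{enumerate}
\end{thm}

\section{Preliminaries}

A \emph{ruling} is a morphism from $S$ onto a curve whose general fiber $F$ is isomorphic to $\PP^1$. All components of its fibers are smooth rational curves.

\begin{lemma}\label{lm-small}
If $(S,L)$ is small, then $\cE(B)\neq\emptyset$ for general $B\in P$.
\end{lemma}

\begin{proof}
In case (a), an integral curve of degree at most $2$ is a line or a conic, and it belongs to $\cE(B)$.

In case (b) with $n\geq2$, take the fiber through a node of $B$. If $n=1$, let $K_0$ be the relative canonical divisor and write $L\equiv-\frac32K_0+cF$. Since $K_0^2=0$, the triple cover from $B$ to the base has ramification of degree $((K_0+L)\cdot L)=\frac23L^2>0$. Take the fiber through a ramification point.

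In case (c), if $B$ has a component of plane degree at least $3$, take an inflectional line of that component. Otherwise take a general line through a node if $B$ is a cubic, and a line through two nodes, not contained in $B$, if $B$ is a quartic.
\end{proof}

\begin{lemma}\label{lm-adj}
Assume that $(S,L)$ is not small. Then the fibers of every ruling have degree at least $4$, and $K+L$ is ample. If $S$ is neither $\PP^2$ nor a $\PP^1$-bundle, then $3K+L$ is nef.
\end{lemma}

\begin{proof}
All curves have degree at least $3$. A ruling with fibers of degree $3$ would thus have only integral fibers, and would be a $\PP^1$-bundle as in (b).

The case of $\PP^2$ is clear, so let $S\neq\PP^2$. By the cone theorem, if $mK+L$ is not nef for some $m>0$, then it is negative on a $(-1)$-curve or on the fiber of a $\PP^1$-bundle structure on $S$. The first is impossible for $m\leq3$, and the second for $m\leq2$. This proves the last assertion, and shows that $2K+L$ is nef. Hence $2(K+L)$ is ample.
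\end{proof}

\begin{lemma}\label{lm-gen}
Fix a ruling of $S$. A general $B\in P$ meets every smooth fiber $F$ in at least $(L\cdot F)-1$ points.
\end{lemma}

\begin{proof}
Fix $F$. If $B$ does not meet $F$ in exactly $(L\cdot F)$ points, then either some $B_i$ contains or is tangent to $F$, or some $B_i$ and $B_j$ meet on $F$. Each of these conditions defines an irreducible proper closed subset of $P$. When this subset is a hypersurface, its general member meets $F$ in exactly $(L\cdot F)-1$ points. For the first condition this holds because a general tangent hyperplane to a curve is simply tangent at one point only; for the second it follows from Bertini's theorem. So the boundaries meeting $F$ in fewer points have codimension at least $2$, whereas $F$ moves in one parameter.
\end{proof}

For integers $a_i,b_i\geq0$, consider the pairs $(f,B)$ where $B\in P$ has simple normal crossings, $f:\PP^1\to S$ is birational onto its image, and
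\begin{equation}\label{eq-contact}
f^*B_i=a_i[0]+b_i[\infty]\qquad (i=1,\dots,n).
\end{equation}
They form a scheme of finite type, and every curve of $\cE(B)$ arises from one of these countably many schemes. If one of them dominates $P$, it contains a smooth irreducible variety $U$ which is \'etale over $P$. We call $U$ a \emph{dominant family}. For $u\in U$ we write $f_u$, $B_u$ and $C_u=f_u(\PP^1)$, and we denote by $C$ the numerical class of the $C_u$. To prove parts (2) and (3) of Theorem~\ref{th:main}, it suffices to show that there is no dominant family.

\begin{lemma}\label{lm-fam}
Assume that $(S,L)$ is not small and that a dominant family exists. Then $C_u$ is not constant, $C$ is nef, $(F\cdot C)>0$ for every ruling, and $S$ is rational.
\end{lemma}

\begin{proof}
A general $B$ meets a fixed curve in as many points as its degree, hence in at least $3$. So $C_u$ moves, $C$ is nef, and $S$ is uniruled. If $(F\cdot C)=0$ for some ruling, then the general $C_u$ is a smooth fiber; it meets $B_u$ in at least $3$ points by Lemmas~\ref{lm-adj} and~\ref{lm-gen}, a contradiction. Finally, an irrational uniruled surface has a ruling that contracts all its rational curves.
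\end{proof}

\section{Variation}\label{sec-var}

Let $U$ be a dominant family and $u\in U$. Put $f=f_u$ and $B=B_u$, and choose equations $s_i\in H^0(L_i)$ for the $B_i$. A section $\sigma\in H^0(L_i)$ defines the deformation $s_i+\epsilon\sigma$ of $B_i$, the other components being kept fixed. As $U\to P$ is \'etale, it lifts to a deformation $f_\epsilon$ of $f$. Set
\[
\xi_\sigma:=\frac{df_\epsilon}{d\epsilon}\Big|_{\epsilon=0}\in H^0(\PP^1,f^*T_S),
\]
and let $\bar\xi_\sigma$ be its image in the normal bundle, over the open set where $f$ is an immersion. These depend linearly on $\sigma$, and $\xi_{s_i}=0$. We omit $f^*$ when restricting sections to $\PP^1$.

\begin{lemma}\label{lm-var}
Let $L_i=A+D$ with $((K+L-A)\cdot C)>0$. Then
\[
\alpha\,\bar\xi_{\beta\delta}=\beta\,\bar\xi_{\alpha\delta}\qquad\text{for all }\alpha,\beta\in H^0(A),\ \delta\in H^0(D).
\]
In particular, if $|A|$ is base point free and $\alpha$ vanishes at $f(t)$, then $\bar\xi_{\alpha\delta}(t)=0$.
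\end{lemma}

\begin{proof}
Work in local trivializations near $t=0$. The subsheaf $f^*T_S(-\log B)$ of $f^*T_S$ consists of the $\eta$ with $ds_j(\eta)\equiv0\bmod t^{a_j}$ for all $j$. Differentiating \eqref{eq-contact} with respect to $\epsilon$ gives
\[
ds_i(\xi_\sigma)+\sigma\equiv0\bmod t^{a_i},\qquad ds_j(\xi_\sigma)\equiv0\bmod t^{a_j}\quad(j\neq i),
\]
and similarly at $\infty$. Hence $\eta:=\alpha\xi_{\beta\delta}-\beta\xi_{\alpha\delta}$ is a section of $f^*(T_S(-\log B)\otimes\cO(A))$. The vector field $\theta=df(t\partial_t)$ is a nonzero section of $f^*T_S(-\log B)$. So $\eta\wedge\theta$ is a section of $f^*\cO(A-K-L)$, which has negative degree. Thus $\eta\wedge\theta=0$, which is the stated identity. For the last assertion, choose $\beta$ not vanishing at $f(t)$.
\end{proof}

The next case is essentially known \cite{Chen0,Chen}. We include its short proof.

\begin{prop}\label{pr-min}
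If $S$ is $\PP^2$ or a Hirzebruch surface and $(S,L)$ is not small, there is no dominant family.
\end{prop}

\begin{proof}
On $\PP^2$ let $\mathcal A$ consist of the class of a line. On $\F_e$ let $\mathcal A=\{\Sigma,F\}$, where $F$ is a fiber and $\Sigma$ is a section with $\Sigma^2=e$. Write $L=c\Sigma+dF$ in the latter case. Then $c=(L\cdot F)\geq4$, and $d$ is the degree of the section $\Sigma-eF$. So $d\geq3$, and $d\geq4$ if $e=0$. Both coefficients of
\[
K+L=(c-2)\Sigma+(d+e-2)F
\]
are therefore at least $2$. In all cases $K+L-A$ is ample for every $A\in\mathcal A$.

On these surfaces $H^0(L_i)$ is spanned by products of sections of divisors in $\mathcal A$. Hence its sections vanishing at a point $x$ are spanned by products $\alpha\delta$, with $A\in\mathcal A$, $\alpha\in H^0(A)$ and $\alpha(x)=0$. Take $x=f(t)\notin B$. By Lemma~\ref{lm-var}, the linear map $\sigma\mapsto\bar\xi_\sigma(t)$ kills these sections. It also kills $s_i$, so it is zero. This holds for all $i$ and $u$, so $C_u$ is constant, contrary to Lemma~\ref{lm-fam}.
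\end{proof}

By Lemmas~\ref{lm-adj} and~\ref{lm-fam} and Proposition~\ref{pr-min}, it remains to exclude dominant families under the assumption
\begin{equation}\label{eq-standing}
(S,L)\text{ is not small},\quad S\text{ is rational},\quad S\neq\PP^2,\quad 3K+L\text{ is nef}.
\end{equation}
In this situation
\begin{equation}\label{eq-23}
((K+L)\cdot C)\geq\tfrac23(L\cdot C).
\end{equation}

\begin{thm}\label{th-red}
If $n\geq2$ and $(S,L)$ is not small, there is no dominant family.
\end{thm}

\begin{proof}
Suppose there is one, and assume \eqref{eq-standing}. Call an index $i$ \emph{inert} if $((K+L-L_i)\cdot C)>0$. By \eqref{eq-23}, an index which is not inert satisfies $(L_i\cdot C)\geq\frac23(L\cdot C)$. There is at most one such index, so we may assume that $1$ is inert.

Lemma~\ref{lm-var} with $A=L_1$, $D=0$ and $\beta=s_1$ gives $\bar\xi_\alpha=0$ for all $\alpha\in H^0(L_1)$, at every point of $U$. So $C_u$ does not change when $B_1$ alone varies. For general $u$, therefore, $B_1$ meets $C_u$ in $(L_1\cdot C)$ distinct points, none of which is on $B_2$. As $C_u$ meets $B_2$, we get $(L_1\cdot C)=1$.

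Thus $C_u$ is a line in the embedding given by $L_1$. The Hodge index theorem gives $C^2L_1^2\leq1$, and $L_1^2\geq2$ because $S\neq\PP^2$. Hence $C^2=0$ and $C_u$ is a fiber of a ruling. This contradicts Lemma~\ref{lm-fam}.
\end{proof}

As in \cite{CT}, a very ample divisor is \emph{primitive} if it is not a proper multiple of a very ample divisor. The next statement answers \cite[Question 2]{CT}.

\begin{cor}\label{cor-CT}
Let $n=3$, with $L_1$ primitive and $L_2,L_3$ not primitive. Then $\cE(B)=\emptyset$ for all $B$ in a nonempty Zariski open subset of $P$.
\end{cor}

\begin{proof}
Every curve has degree at least $5$, so $(S,L)$ is not small. By \cite[Theorem 4.4]{CT}, if $B$ has simple normal crossings then every curve of $\cE(B)$ has $L_1$-degree at most $2$. So only finitely many of the schemes defined by \eqref{eq-contact} are nonempty. None of them dominates $P$, by Theorem~\ref{th-red}.
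\end{proof}

\section{Degeneration}

In this section $n=1$, and $S\subset\PP^N$ is embedded by $|L|$. Until the end of the proof of Theorem~\ref{th-irr} we assume \eqref{eq-standing}, and we suppose that $U$ is a dominant family.

Write $f_u^*B_u=a[0]+b[\infty]$, where we may assume $a>0$. Put $p_u=f_u(0)$. Put $q_u=f_u(\infty)$ if $b>0$, and $q_u=p_u$ otherwise. As $S$ is rational, the curves $C_u$ lie in a single linear system $|C|$, and
\begin{equation}\label{eq-rel}
C_u\cap B_u=\{p_u,q_u\},\qquad ap_u+bq_u\sim C|_{B_u}.
\end{equation}

\begin{lemma}\label{lm-fixed}
At least one of the maps $p,q:U\to S$ is dominant.
\end{lemma}

\begin{proof}
Neither map is constant, since $|L|$ has no base points. Suppose that their images are dense in integral curves $\Delta$ and $\Delta'$. Both curves have degree at least $3$. We claim that there is an integer $m>0$ such that, for general $B$,
\begin{equation}\label{eq-tors}
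m(x-x')\sim0\qquad\text{for all }x,x'\in\Delta\cap B.
\end{equation}

If $p\neq q$, consider the triples $(B,x,y)$ with $x\in\Delta\cap B$, $y\in\Delta'\cap B$ and $x\neq y$. They form a $\PP^{N-2}$-bundle over an open subset of $\Delta\times\Delta'$. This is irreducible of dimension $N$, so $U$ dominates it. For general $B$ we thus have $ax+by\sim C|_B$ for \emph{all} such $x,y$. Given $x$ and $x'$, choose $y$ different from both and subtract; this gives \eqref{eq-tors} with $m=a$. If $p=q$, the same argument with pairs $(B,x)$ gives $m=a+b$.

As $\Delta$ is not a line, its dual variety is a hypersurface. By biduality it is not the dual variety of $S$, so it is not contained in it. Hence some smooth $B_0\in|L|$ is tangent to $\Delta$ at a smooth point of $\Delta$, without containing $\Delta$. Let a general $B$ tend to $B_0$. Two distinct points $x,x'$ of $\Delta\cap B$ tend to the point of tangency, so $x-x'$ tends to the origin in the relative Jacobian. The $m$-torsion is \'etale over the base, so \eqref{eq-tors} forces $x\sim x'$. Then $B$ is rational, which is impossible as $K+L$ is ample.
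\end{proof}

\begin{prop}\label{pr-ruling}
There is no ruling of $S$ whose fiber $F$ satisfies $h^0(L-3F)>0$.
\end{prop}

\begin{proof}
Suppose that $\tau:S\to\PP^1$ is such a ruling. Fix $0\neq\delta\in H^0(L-3F)$, with divisor $D$. We show that $p_u\in D$ for general $u$. The same argument applies to $q_u$, and this contradicts Lemma~\ref{lm-fixed}.

Fix a general $u$ and an equation $s$ of $B_u$. Let $V=H^0(3F)=H^0(\PP^1,\cO(3))$, and put $B_\phi=\{s+\phi\delta=0\}$ for $\phi\in V$. For $\phi$ in a small ball about $0$, the \'etale map $U\to|L|$ provides maps $f_\phi$, with images $C_\phi$ such that $|C_\phi\cap B_\phi|\leq2$. Let $X\subset S\times V$ be the Zariski closure of the union of the $C_\phi\times\{\phi\}$. It is an irreducible hypersurface, so $\dim X=5$.

\smallskip
\emph{Step 1. For general small $\phi$, the whole fiber $X_\phi$ equals $C_\phi$.}
Let $E$ be the total space of $\cO_S(3F)$. The evaluation map
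\[
\ev:S\times V\to E,\qquad (x,\phi)\mapsto(x,\phi(x))
\]
is an affine bundle with fibers of dimension $3$. Take $x=f_\phi(t)$ general, and $\psi\in V$ vanishing at $x$. Then $\psi$ is divisible by a section of $F$ vanishing at $x$. Since $C$ is nef we have $(L\cdot C)\geq3(F\cdot C)$, so $((K+L-F)\cdot C)>0$ by \eqref{eq-23}. Lemma~\ref{lm-var} with $A=F$ gives $\bar\xi_{\psi\delta}(t)=0$. This says that $(0,\psi)$ is tangent to $X$ at $(x,\phi)$.

So $\ev|_X$ has generic rank $2$. The closure $Y\subset E$ of its image is therefore an irreducible surface, and $X=\ev^{-1}(Y)$. Hence $X_\phi$ is isomorphic to the preimage of the graph of $\phi$ under the natural map from $Y$ to the total space of $\cO_{\PP^1}(3)$. This map is dominant, because $\tau(C_\phi)=\PP^1$ by Lemma~\ref{lm-fam}. The graphs are the general hyperplane sections of that total space, embedded in $\PP^4$. By Bertini's irreducibility theorem \cite[Th\'eor\`eme 6.3]{Jou}, the general $X_\phi$ is irreducible. Step 1 follows.

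\smallskip
\emph{Step 2.} Suppose $p_u\notin D$. Let $Z=\{(x,w)\in E: s(x)+w\,\delta(x)=0\}$. Over $S\smallsetminus D$, this is the graph of $-s/\delta$. The surfaces $Y$ and $Z$ of the smooth threefold $E$ both contain $(p_u,0)$, so they contain a common curve through this point. Let $\Delta\not\subset D$ be the closure of the projection to $S$ of an irreducible such curve. By construction
\[
(\Delta\smallsetminus D)\cap B_\phi\subset X_\phi\cap B_\phi\qquad\text{for all }\phi\in V.
\]
Let $\mu$ be the degree of the moving part of the linear system spanned by $s$ and $\delta V$ on the normalization of $\Delta$. For general $\phi$ this moving part gives $\mu$ distinct points of $(\Delta\smallsetminus D)\cap B_\phi$. So $\mu\leq2$, by Step 1. We now show that $\mu\geq3$.

If $(F\cdot\Delta)>0$, the subsystem $\delta V$ already has moving part of degree $3(F\cdot\Delta)$. Otherwise $\Delta$ lies in a fiber, and
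\[
\mu=(L\cdot\Delta)-\operatorname{length}(\Delta\cap D\cap B_u).
\]
The singular fibers have finitely many components. If $\Delta$ is one of them, the general curve $B_u$ misses $\Delta\cap D$, and $\mu=(L\cdot\Delta)\geq3$. Finally, as $\Delta$ runs over the smooth fibers not contained in $D$, the length two subschemes of $\Delta\cap D$ form a family of dimension at most one. Each imposes two conditions on $|L|$, so $B_u$ contains none of them. Hence $\mu\geq(L\cdot F)-1\geq3$ in this case too, and we have a contradiction.
\end{proof}

We next show that such a ruling must exist when $N\geq15$. The first step is to break $B_u$ while keeping $p_u$ and $q_u$ fixed.

\begin{prop}\label{pr-break}
Assume $N\geq5$. Then $S$ carries a family of integral rational curves $\Gamma$, of some dimension $j\geq1$, such that
\begin{equation}\label{eq-span}
h^0(L-\Gamma)>0,\qquad h^0(L)-h^0(L-\Gamma)\leq j+3.
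\end{equation}
\end{prop}

\begin{proof}
Let $\widetilde\cT\subset|C|\times|L|\times S^2$ be the closure of the set of points $(C_u,B_u,p_u,q_u)$. Let $\cT\subset|L|\times S^2$ and $W\subset S^2$ be its projections; $\cT$ is irreducible of dimension $N$. Rational curves specialize to unions of rational curves, and isolated intersection points persist under deformation. So every $(C',B,x,y)\in\widetilde\cT$ has the following properties:
\begin{enumerate}[(i)]
\item all components of $C'$ are rational;
\item $x,y\in C'\cap B$, and $C'\cap B$ has no isolated point other than $x$ and $y$.
\end{enumerate}
Let $\cR\subset\cT$ be the image of the closed set where $C'$ and $B$ have a common component.

\smallskip
\emph{Step 1. Every complete curve in a fiber of $\cT\to W$ meets $\cR$.}
Consider such a curve, lying over $(x,y)$, and dominate it by a smooth complete curve $T$ mapping to $\widetilde\cT$. We obtain families $B_t$ and $C_t$, for $t\in T$. The map $T\to|L|$ has degree $h>0$, and the map $T\to|C|$ has degree $m\geq0$. Choose a smooth ample curve $H\subset S$ missing $x$ and $y$. On $H\times T$ the two families are cut out by sections of two line bundles, whose intersection number is
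\[
h\,(C\cdot H)+m\,(L\cdot H)>0 .
\]
So $B_t\cap C_t$ meets $H$ for some $t$. By (ii), $B_t$ and $C_t$ have a common component.

\smallskip
\emph{Step 2.} The fibers of $\cT\to W$ are projective of dimension at least $N-4\geq1$. By Step 1, $\cR$ meets them in codimension at most one. Hence some irreducible component $\cR_0$ of $\cR$ dominates $W$ and has dimension at least $N-1$. Let $R\subset|L|$ be its image. The fiber of $\cR_0$ over $B$ lies in $B\times B$, so $\dim R\geq N-3$.

By (i), a general $B\in R$ has a rational component. Each such component $\Gamma$ moves, as $B$ varies in $R$, in a family of some dimension $j\geq0$, and
\begin{equation}\label{eq-count}
N-3\leq\dim R\leq j+h^0(L-\Gamma)-1 .
\end{equation}
If $j\geq1$ for some $\Gamma$, this is \eqref{eq-span}.

\smallskip
\emph{Step 3.} Suppose instead that all rational components of the general $B\in R$ lie in a fixed curve $\Xi$. As $S$ contains no line, $h^0(L-\Gamma)\leq N-2$, so $\dim R=N-3$ by \eqref{eq-count}. Every component of the fiber of $\cR_0$ over a general $B$ then has dimension two. It is thus a product $\Gamma_1\times\Gamma_2$ of components of $B$.

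We claim that $\Gamma_1$ is rational. Suppose not. Fix $y\in\Gamma_2$, and let $\Lambda$ be the finite set formed by $y$ and the singular points of $B_{\rm red}$. For each $x\in\Gamma_1\smallsetminus\Lambda$ choose $(C',B,x,y)\in\widetilde\cT$. By (i) and (ii), $x\in C'\cap\Gamma_1\subset\{x\}\cup\Lambda$. So on the normalization of $\Gamma_1$ we have
\[
cx+\lambda\sim\nu^*C,
\]
with $c>0$ and $\lambda$ an effective divisor lying over $\Lambda$. There are finitely many possible pairs $(c,\lambda)$. As the genus is positive, each allows only finitely many $x$. This is absurd, and the claim is proved.

By symmetry $\Gamma_2$ is rational too. Since $\cR_0$ dominates $W$, we get $W\subset\Xi\times\Xi$. This contradicts Lemma~\ref{lm-fixed}.
\end{proof}

We shall need Hartshorne's bound \cite{Har}: a smooth irreducible curve $\Gamma$ of genus $g\geq1$ on a rational surface satisfies $\Gamma^2\leq4g+4$, unless $g=1$ and $\Gamma^2=9$.

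\begin{lemma}\label{lm-16}
Assume $h^0(L)\geq16$, and let $\Gamma$ be as in Proposition~\ref{pr-break}. Then $S$ has a ruling with $h^0(L-3F)>0$.
\end{lemma}

\begin{proof}
The general curve of the family is free, so $j\leq-(K\cdot\Gamma)-1$ and its deformations avoid any given point \cite[II.3]{Kol}. As $S$ is rational, $|\Gamma|$ is base point free. Replace $\Gamma$ by a smooth irreducible member of $|\Gamma|$, let $g$ be its genus, and put $r=\dim|\Gamma|$. Since $(K\cdot\Gamma)<0$, Riemann--Roch on $\Gamma$ gives
\[
r=\Gamma^2+1-g=-(K\cdot\Gamma)-1+g\geq j+g .
\]

Let $w_i$ be the dimension of the restriction of $H^0(L-i\Gamma)$ to $\Gamma$, so that $h^0(L)=\sum_{i\geq0}w_i$. The restriction of $H^0(\Gamma)$ to $\Gamma$ has dimension $r$. On an integral curve, the products of two nonzero spaces of sections of dimensions $r$ and $w$ span a space of dimension at least $r+w-1$. Therefore
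\begin{equation}\label{eq-hopf}
w_{i+1}=0\qquad\text{or}\qquad w_{i+1}\leq w_i-(r-1).
\end{equation}
By \eqref{eq-span} and \eqref{eq-hopf} we have $w_0\leq r+3-g$ and $w_1>0$. So $w_1\leq4-g$, and $g\leq3$.

If $r=1$, then $g=0$ and $\Gamma^2=0$, so $|\Gamma|$ is a ruling. Here $w_i\leq4$ for all $i$, hence $h^0(L-3\Gamma)\geq16-12>0$.

If $r=2,3,4$, then \eqref{eq-hopf} bounds $h^0(L)$ by $5+4+3+2+1$, by $6+4+2$, and by $7+4+1$, respectively. These cases contradict $h^0(L)\geq16$.

If $r\geq5$, then $w_i=0$ for $i\geq2$, so $16\leq(r+3-g)+(4-g)$. Thus $r\geq9+2g$ and $\Gamma^2\geq8+3g$. As $g\leq3$, Hartshorne's bound forces $g=0$. Then $|\Gamma|$ maps $S$ birationally onto a surface of degree $r-1\geq8$ in $\PP^r$. By del Pezzo's classification this is a rational normal scroll, possibly a cone. The strict transform $F$ of a general line of the scroll has $(F\cdot\Gamma)=1$, and $F^2=0$ by the Hodge index theorem. So $|F|$ is a ruling, each fiber of which imposes at most two conditions on $|\Gamma|$. Hence $h^0(\Gamma-3F)\geq r+1-6>0$. Since $L-\Gamma$ is effective, $h^0(L-3F)>0$.
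\end{proof}

\begin{thm}\label{th-irr}
If $n=1$, $h^0(L)\geq16$ and $(S,L)$ is not small, there is no dominant family.
\end{thm}

\begin{proof}
We may assume \eqref{eq-standing}. Given a dominant family, Proposition~\ref{pr-break} and Lemma~\ref{lm-16} produce a ruling that Proposition~\ref{pr-ruling} excludes.
\end{proof}

We now drop \eqref{eq-standing}. For curves of arbitrary genus, Step 1 of Proposition~\ref{pr-break} gives no information, since $C_t$ may contain $B_t$. The remedy is to fix one more point on the boundary.

\begin{proof}[Proof of Theorem~\ref{th:points}]
Suppose the statement fails. The group $\Pic(S)$ has countably many components, and the hypotheses are preserved when $k$ decreases. So we may assume that there are nonzero integers $c_1,\dots,c_k$ and an irreducible closed $\cT\subset|L|\times S^k$ of dimension $N$, dominating $|L|$, with the following property. For general $(B,x_1,\dots,x_k)\in\cT$, the $x_i$ are distinct points of the smooth curve $B$, and $\sum c_ix_i\sim M|_B$ for some $M$ in a fixed component of $\Pic(S)$.

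The locus $\cR\subset\cT$ where $B$ is not integral has dimension at most $(N-k-2)+k=N-2$. A general fiber of $\cT$ over its image in $S^k$ has dimension at least $N-2k\geq2$, and meets $\cR$ in codimension at least $2$. Cut this fiber down to a curve by requiring $B$ to pass through general points of $S$; at least one point $x_0$ is used. The resulting complete curve misses $\cR$.

After passing to a finite cover of a component, we obtain a smooth complete curve $T$, a nonconstant family of integral curves $B_t$ through $x_0,x_1,\dots,x_k$, and a line bundle $\mathcal M$ on $S\times T$. For general $t$, the curve $B_t$ is smooth and $\sum_{i\geq1}c_ix_i\sim\mathcal M|_{B_t}$.

The total space $Y\subset S\times T$ is a hypersurface with isolated singularities, hence is normal. It has disjoint sections $\sigma_i=\{x_i\}\times T$. As all fibers are integral,
\[
\sum_{i\geq1}c_i\sigma_i\sim\mathcal M|_Y+\Theta ,
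\]
where $\Theta$ is a combination of whole fibers. We use Mumford's intersection product on $Y$. The right side has the same degree on $\sigma_0$ and on $\sigma_1$, because $\deg\mathcal M|_{\{x\}\times T}$ does not depend on $x$. Hence $c_1\sigma_1^2=0$. But the generically finite map $Y\to S$ contracts $\sigma_1$, so $\sigma_1^2<0$ by the Hodge index theorem. This contradiction proves the independence. Any other curve cuts on $B$ a relation among its points of intersection with $B$, which gives the last assertion.
\end{proof}

\begin{remark}
In Theorems~\ref{th:main} and~\ref{th:hyperbolic}, ``very general'' can be replaced by ``general'' whenever the degrees of the curves of $\cE(B)$ are bounded on a nonempty Zariski open subset of $P$, as in Corollary~\ref{cor-CT}. This passage is used in \cite{XZ} and, for $\PP^2$, in \cite{GHX}, where the bound is deduced from \cite{OAI}. Our proofs of Theorems~\ref{th:main} and~\ref{th:points} do not depend on these papers.
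\end{remark}

Two problems are left open by our arguments.

\begin{question}
Does Theorem~\ref{th:main}(3) hold for every very ample $L$? A counterexample would be a rational surface in $\PP^N$, with $N\leq14$, which is not $\PP^2$ or a Hirzebruch surface and contains no line or conic.
\end{question}

\begin{question}
Let $h^0(L)$ be large with respect to $k$, and suppose that a very general $B\in|L|$ meets some curve in at most $k$ points. Must $S$ contain a curve of degree at most $k$, or a one-parameter family of curves of degree $k+1$?
\end{question}

\end{document}
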